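\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\title{Random-Turn Selection Games Without Strategy Stealing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\let\section\subsubsection
\let\subsection\paragraph

\section{INTRODUCTION.}

\subsection*{Overview.}
In \textit{Random-Turn Hex}, Black and White each try to join two
opposite sides of a board of hexagons, and a fair coin decides who
places each stone.  Peres, Schramm, Sheffield, and Wilson \cite{pssw}
discovered two remarkable facts about this game.  When both sides play
perfectly, Black's chance of winning is the same as if every hexagon
were colored at random.  Moreover, the two opponents always want the
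same hexagons.  Their main theorem \cite[Theorem~2.1]{pssw} establishes
both facts for all \textit{selection games}, which we define below.

We give a proof in which both facts come from a single observation.
Score a position by Black's chance of winning if the rest of the board
is filled in at random.  Giving an empty hexagon to Black then changes
the score by exactly the opposite amount as giving it to White.  So the
best move for one player is the best move for the other, and the effects
of these two moves cancel on average.  The score therefore satisfies the
recursion that defines the value of the game.

\subsection*{Earlier proofs.}
The proof in \cite{pssw} is by strategy stealing.  It is short, but it
has four steps:
\begin{enumerate}
\item If the players follow a common strategy, the final coloring is
  uniform, even though the element that a toss awards depends on the
  earlier tosses.
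\item Each player can copy the other, which bounds the value from both
  sides.
\item If both follow a strategy that is optimal for player~I, then
  player~II cannot be making a mistake, so the optimal first moves agree.
\item Every later position begins a new selection game, to which the
  same reasoning applies.
\end{enumerate}
Ferber, Krivelevich, and Kronenberg \cite{fkk} also argue by copying when
they sketch the case of a biased coin.  The closest proof we know is in
the textbook of Karlin and Peres \cite[Chapter~9]{kp}.  As we recall it,
that proof finds the value of every position by steps 1, 2, and~4, and
then replaces step~3 by the averaging identity that appears as
\eqref{eq:split} below.  Our point is that this identity \textit{already
determines the value}, so all four steps can be dropped.  The resulting
proof never considers a pair of strategies or the distribution of a
play.

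The ingredients are old.  The recursion \eqref{eq:rec} is ordinary
backward induction, in the form familiar from Richman games
\cite{llpu}.  Scoring a position by its random completions goes back at
least to Erd\H{o}s and Selfridge \cite{es}.  An argument this elementary
may well have been noticed by others; in particular, we have not been
able to compare it with the treatment of random-turn games in Simkin's
thesis \cite{simkin}.

\subsection*{Random-turn selection games.}
A \textit{selection game} is specified by a set $S$ of $n$ elements and
an arbitrary real function $f$ on the subsets of $S$.  In the
random-turn version a fair coin is tossed $n$ times, and after each toss
the winner claims an element that nobody has yet claimed.  If player~I
ends up with the set $S_1$, then player~II pays her $f(S_1)$.  For Hex,
$S$ is the set of hexagons, and $f(U)$ is $1$ or $-1$ according as $U$
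does or does not join the two black sides.

Section~\ref{s.opt} contains the complete proof of the main theorem.
The later sections show what else can be read off from it.

\section{OPTIMAL STRATEGY.}
\label{s.opt}

A \textit{position} is a pair $P=(T_1,T_2)$ of disjoint subsets of $S$,
the holdings of the two players.  The other elements are \textit{free}.
Claiming a free element $s$ leads to
\[
  P^s=(T_1\cup\{s\},\,T_2)\qquad\text{or}\qquad P_s=(T_1,\,T_2\cup\{s\}),
\]
according as it is claimed by player~I or player~II.  A
\textit{strategy} names a free element in each position that has one.

As in \cite{pssw}, values and optimal strategies are defined by working
backward from the end of the game.  The \textit{value} $V(P)$ is
$f(T_1)$ if no element is free, and otherwise
\begin{equation}\label{eq:rec}
  V(P)=\tfrac12\max_{s\text{ free}}V(P^s)+\tfrac12\min_{s\text{ free}}V(P_s).
\end{equation}
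A move is \textit{optimal} for player~I if it attains the maximum, and
for player~II if it attains the minimum.  A strategy is optimal if all
of its moves are.  (The names are justified in the usual way.  By moving
optimally, player~I keeps the expectation of $V$ from falling at any
turn, whatever her opponent does, and player~II likewise keeps it from
rising.)

\begin{theorem}[Peres, Schramm, Sheffield, and Wilson]\label{t.main}
  The value of a position $(T_1,T_2)$ is the average of $f(U)$ over all
  sets $U$ with $T_1\subseteq U\subseteq S\setminus T_2$.  In
  particular, the value of the game is $\E[f(T)]$ for a uniformly random
  subset $T$ of $S$.  In every position the two players have the same
  optimal moves, and hence they have the same optimal strategies.
\end{theorem}

\begin{proof}
  Call this average $A(P)$; it equals $f(T_1)$ if no element is free.  A
  free element $s$ lies in exactly half of the sets $U$, so $A(P)$ is
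  the midpoint of $A(P^s)$ and $A(P_s)$.  That is, for some number $d_s$,
  \begin{equation}\label{eq:split}
    A(P^s)=A(P)+d_s,\qquad A(P_s)=A(P)-d_s .
  \end{equation}
  Thus $\max_s A(P^s)$ and $\min_s A(P_s)$ are attained at the same
  elements, those with the largest $d_s$, and their mean is $A(P)$.
  So $A$ satisfies the recursion \eqref{eq:rec} that defines $V$.  Hence
  $A=V$, and the optimal moves for either player are those with the
  largest $d_s$.
\end{proof}

No monotonicity was assumed.  The numbers $d_s$ may all be negative, in
which case each player hopes to lose the toss, but they still agree on
the move.

Call $f$ \textit{generic} if its $2^n$ values are linearly independent
over $\mathbb Q$.  In this case the uniformity of the outcome, which was
the starting point of the earlier proofs, can be recovered from the
theorem.  The statement is \cite[Proposition~2.2]{pssw}.

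\begin{prop}\label{p.generic}
  For generic $f$, each position with a free element has exactly one
  optimal move, and optimal play makes $S_1$ a uniformly random subset
  of $S$.
\end{prop}

\begin{proof}
  If $s\ne t$ are free, then $d_s-d_t=A(P^s)-A(P^t)$ is a rational
  combination of values of $f$ in which $f(T_1\cup\{s\})$ has a positive
  coefficient.  So $d_s\ne d_t$.  Under optimal play the probabilities
  $\Pr[S_1=U]$ are rational, and Theorem~\ref{t.main} gives
  $\sum_U\Pr[S_1=U]\,f(U)=\sum_U2^{-n}f(U)$.  Now compare coefficients.
\end{proof}

\noindent\textbf{Remark.}
It matters that an optimal strategy is required to move correctly in
every position.  Take $S=\{1,2,3\}$ and $f(U)=|U\cap\{1,2\}|$, so that
the value is $1$.  Consider the strategy that always claims the smallest
free element, except that it claims $3$ in the position
$(\{2\},\emptyset)$.  Player~I never meets this position if she uses the
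strategy, so it secures her an expected payoff of at least $1$.  If
player~II uses it, however, player~I can get $9/8$ by aiming first at
$2$ and playing optimally afterward.

\section{WIN-OR-LOSE SELECTION GAMES.}

Suppose that $f$ takes the values $\pm1$ and is monotone, meaning that
$f(U)\le f(U')$ whenever $U\subseteq U'$.  This is the case in Hex.  An
element $s$ is \textit{pivotal} for $U$ if
$f(U\cup\{s\})\ne f(U\setminus\{s\})$.  The numbers $d_s$ now have a
simple meaning, which yields the rule for optimal play given in
\cite[Lemma~3.1]{pssw}.

\begin{lemma}
  In a monotone win-or-lose game, the optimal moves from $(T_1,T_2)$ are
  the free elements with the greatest chance of being pivotal for a
  uniformly random set $U$ with $T_1\subseteq U\subseteq S\setminus T_2$.
\end{lemma}

\begin{proof}
  By \eqref{eq:split},
  \[
    d_s=\frac{A(P^s)-A(P_s)}2
       =\E\left[\frac{f(U\cup\{s\})-f(U\setminus\{s\})}2\right].
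  \]
  The quantity in brackets is $1$ if $s$ is pivotal and $0$ otherwise.
\end{proof}

\section{OTHER WAYS TO PLAY.}

The proof of Theorem~\ref{t.main} carries over to the three variants
mentioned in Section~2 of \cite{pssw}: a biased coin, and two games that
are left there as exercises.

\subsection*{Restaurant Selection.}
Here $f$ is a function on a set of $2^n$ points in the plane.  The
winner of each toss cuts the surviving points into two equal halves with
a line and keeps the half of his or her choice.  The payoff is the value
of $f$ at the last survivor.  Let $A$ be the average of $f$ over the
surviving points.  Each line produces halves with averages $A+d$ and
$A-d$ for some $d\ge0$.  The largest and smallest averages that can be
reached therefore have mean $A$, so $A$ satisfies the recursion for the
value.  Both players choose a line with the largest $d$, and they keep
opposite sides of it.

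\subsection*{Biased coins and shuffled decks.}
Return to selection games, with $S=\{1,\dots,n\}$.  Let
$W\subseteq\{1,\dots,n\}$ be the random set of turns that go to
player~I.  The players know the law of $W$, but learn who gets each turn
only when it arrives.  We call $W$ \textit{exchangeable} if $\Pr[W=U]$
depends only on $|U|$.  This holds when turns are decided by a biased
coin.  It also holds when they are dealt from a shuffled deck of red and
black cards, as in Balanced Team Captains.  Exchangeability turns out to
be exactly what the formula for the value requires.

\begin{theorem}\label{t.exch}
  If $W$ is exchangeable, then for every $f$ the value of the game is
  $\E[f(W)]$, and the players have the same optimal moves whenever
  either of them might move next.  Conversely, if there is a random set
  $T$ such that the value is $\E[f(T)]$ for every $f$, then $W$ is
  exchangeable.
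\end{theorem}

\begin{proof}
  Let $W$ be exchangeable.  A position $P=(T_1,T_2)$ can occur precisely
  when the event $C=\{T_1\subseteq W\subseteq S\setminus T_2\}$ has
  positive probability, and we then put $A(P)=\E[f(W)\mid C]$.  By
  exchangeability, $p=\Pr[s\in W\mid C]$ is the same for all free $s$,
  and it is the chance that player~I moves next, given any history that
  leads to $P$.  So \eqref{eq:rec} holds with weights $p$ and $1-p$ in
  place of $\frac12$ and $\frac12$, a term of weight zero being omitted.
  For every free $s$ we have
  \[
    A(P)=p\,A(P^s)+(1-p)\,A(P_s).
  \]
  If $0<p<1$, the maximizers of $A(P^s)$ are therefore the minimizers of
  $A(P_s)$, and $A$ satisfies the recursion at $P$.  If $p$ is $0$ or
  $1$, every move leaves $A$ unchanged, and again it satisfies the
  recursion.  Hence $A=V$.

  For the converse, write $v(f)$ for the value of the game and
  $\sigma(U)$ for the sum of the elements of $U$.  Fix a function $g$,
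  choose $K\ge\max g-\min g$, and let $f=g-K\sigma$.  If player~I always
  claims the smallest free element, then whenever turn $k$ is hers she
  gets an element no larger than $k$.  So either $S_1=W$ or
  $\sigma(S_1)\le\sigma(W)-1$, and in both cases $f(S_1)\ge f(W)$.  By
  the same rule, player~II can force $S_1=W$ or
  $\sigma(S_1)\ge\sigma(W)+1$, and so $f(S_1)\le f(W)$.  Thus
  \[
    v(g-K\sigma)=\E[g(W)]-K\,\E[\sigma(W)].
  \]
  This also holds with $0$ in place of $g$ and the same $K$.  Since $v$
  is linear by hypothesis, subtracting gives $v(g)=\E[g(W)]$.  Taking
  $g$ to be the indicator of a single set $U$, we find that
  $\Pr[W=U]=v(g)$.  Renaming the elements of the board does not change
  the value of a game, so this depends only on $|U|$.
\end{proof}

\section{OPEN PROBLEMS.}

Each $d_s$ is an average of exponentially many terms, so a simpler proof
does not bring a faster way to play.  It leaves untouched the questions
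raised in \cite{pssw} of whether an exactly optimal move in Random-Turn
Hex can be computed in polynomial time, and of how long an optimal game
lasts.  Theorem~\ref{t.exch} suggests one more question.  Apart from the
exchangeable ones, which random turn orders give the two players the
same optimal moves for every~$f$?

\end{document}
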